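\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of a regularity criterion for Hall-MHD]{A short proof of the low-mode regularity criterion for the 3D Hall-magneto-hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dai's regularity criterion for the 3D viscous resistive Hall-MHD system involves only the modes of the velocity and the magnetic field below two time-dependent dissipation wavenumbers. We give a short proof of it without paraproducts or dyadic flux estimates. The proof consists of an $L^2$ estimate for the magneto-vorticity, a maximum principle for one frequency truncation of the magnetic field, and the usual $H^3$ energy inequality.

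\bigskip

CLASSIFICATION CODE: 76D03, 35Q35.
\end{abstract}

\maketitle

\section{Introduction}

The incompressible Hall-magneto-hydrodynamics (Hall-MHD) system on $\R^3$, with viscosity $\nu>0$ and resistivity $\mu>0$, reads
\begin{equation}\label{HMHD}
\begin{split}
u_t+u\cdot\nabla u-b\cdot\nabla b+\nabla \pi&=\nu\Delta u,\\
b_t+u\cdot\nabla b-b\cdot\nabla u+\nabla\times((\nabla\times b)\times b)&=\mu\Delta b,\\
\nabla\cdot u=\nabla\cdot b&=0.
\end{split}
\end{equation}
The unknowns are the velocity $u$, the magnetic field $b$ and the pressure $\pi$. The Hall term $\nabla\times((\nabla\times b)\times b)$ has the same order as the diffusion, so the system is quasilinear.

Global weak solutions were constructed by Acheritogaray, Degond, Frouvelle and Liu \cite{ADFL} on the torus, and by Chae, Degond and Liu \cite{CDL} on $\R^3$. The second paper also contains the local theory of smooth solutions. Chae and Lee \cite{CL} found continuation criteria of Prodi-Serrin type for the pair $(u,\nabla b)$. For the Navier-Stokes equations, Cheskidov and Shvydkoy \cite{CS} showed that a condition of Beale-Kato-Majda type \cite{BKM} is needed only below a dissipation wavenumber. Their method was carried over to the MHD system by Cheskidov and Dai \cite{CD}, and to \eqref{HMHD} by Dai \cite{Dai}; see also the survey \cite{DL}. Our purpose is to give a simpler proof of the theorem of \cite{Dai}.

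Write $\lambda_q=2^q$ and $m=\min\{\nu,\mu\}$, and let $w_q$ and $w_{\leq q}$ be the Littlewood-Paley blocks and truncations of a function $w$ (see Section \ref{sec:pre}). Given $c_0>0$ and $\delta>0$, the dissipation wavenumbers of \cite{Dai} are
\begin{equation}\label{lb}
\begin{split}
\Lambda_1(t)=\lambda_{Q_1(t)}&=\min\left\{\lambda_q\geq1:\ \lambda_p^{-1}\|u_p(t)\|_\infty<c_0m\ \text{ for all } p>q\right\},\\
\Lambda_2(t)=\lambda_{Q_2(t)}&=\min\left\{\lambda_q\geq1:\ \lambda_{p-q}^{\delta}\|b_p(t)\|_\infty<c_0m\ \text{ for all } p>q\right\}.
\end{split}
\end{equation}
The low modes are measured by
\[
f(t)=\|u_{\leq Q_1(t)}(t)\|_{B^1_{\infty,\infty}}+\Lambda_2(t)\|b_{\leq Q_2(t)}(t)\|_{B^1_{\infty,\infty}}.
\]

\begin{Theorem}\label{thm}
There is an absolute constant $c_*>0$ such that the following holds for all $0<c_0\leq c_*$ and all $\nu,\mu,\delta>0$. If a weak solution $(u,b)$ of \eqref{HMHD} on $[0,T]$ is regular on $[0,T)$ and
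\[
\int_0^T f(t)\,dt<\infty,
\]
then it is regular on $[0,T]$.
\end{Theorem}

\begin{Remark}
This is Theorem 1.1 of \cite{Dai}. There the exponent satisfies $\delta\geq s$, where $s$ is the Sobolev index used in the proof. Here $\delta$ is any positive number, and $c_*$ does not depend on it.
\end{Remark}

Two ideas in the proof come from earlier work. The first is that the Hall term cancels the curl of the Lorentz force in the equation for the magneto-vorticity $b+\nabla\times u$. Bae, Kang and Shin \cite{BKS} used this well-known cancellation to bound $b+\nabla\times u$ in $L^2$ when $u\in L^2(0,T;BMO)$, for arbitrary $\nu$ and $\mu$. Combining their estimate with the splitting of \cite{CS}, we control the velocity before using any assumption on the modes of $b$.

The second is due to Dai and Oh \cite{DO}, whose argument is the closest to ours. They assume that $\nabla\times u$ and $\nabla(u-\nabla\times b)$ lie in $L^1(0,T;L^\infty)$, bound $\|b\|_\infty$ by a maximum principle, and then obtain $\nabla b\in L^2(0,T;L^\infty)$ by interpolation. As they point out, their criterion does not contain that of \cite{Dai}. Their maximum principle involves second derivatives of all the modes of $b$, while $f$ sees only the low ones. We get around this by estimating, in place of $\|b\|_\infty$, the quantity
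\[
M(t)=\max_{q\geq0}\big(\|b_{\leq q}(t)\|_\infty-\kappa q\big)
\]
for a suitable constant $\kappa$. The penalty $\kappa q$ forces the maximum to occur at a frequency $\lambda_q\lesssim\sqrt{1+f}$, and at such a frequency the two derivatives in the Hall term cost only an integrable factor.

Section \ref{sec:pre} collects the standard facts that we need. In Section \ref{sec:reg} we prove Theorem \ref{thm} and compare the proof with the original one.

\section{Preliminaries}
\label{sec:pre}

\subsection{Notation}
We put $\|\cdot\|_r=\|\cdot\|_{L^r(\R^3)}$ and $U=(u,b)$, and $\nabla^kw$ is the tensor of all derivatives of $w$ of order $k$. The constant implied by $\lesssim$ depends at most on the orders of the derivatives involved. The letter $C$ stands for constants that may also depend on $\nu$, $\mu$, $c_0$, $\delta$ and $\sup_t\|U(t)\|_2$, but never on time or on a frequency index.

\subsection{Littlewood-Paley decomposition}
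We use the same decomposition as \cite{Dai}. Fix a smooth radial function $\chi\geq0$ equal to $1$ for $|\xi|\leq\frac34$ and to $0$ for $|\xi|\geq1$. For $q\geq-1$, define $w_{\leq q}$ by the Fourier multiplier $\chi(\xi/\lambda_{q+1})$, and set
\[
w_{-1}=w_{\leq-1},\qquad w_q=w_{\leq q}-w_{\leq q-1}\quad(q\geq0),\qquad w_{>q}=w-w_{\leq q}.
\]
These operators are bounded on every $L^r$, $1\leq r\leq\infty$, uniformly in $q$. The Besov norm in the definition of $f$ is $\|w\|_{B^1_{\infty,\infty}}=\sup_{q\geq-1}\lambda_q\|w_q\|_\infty$. Note that
\begin{equation}\label{supp}
(w_{\leq Q})_q=0\qquad\text{for } q>Q+1.
\end{equation}
Bernstein's inequalities (see \cite[Chapter 2]{BCD}) will be used in the form
\begin{equation}\label{Bern}
\begin{aligned}
\|\nabla^jw\|_\infty&\lesssim\lambda^j\|w\|_\infty&&\text{if } \hat w=0 \text{ for } |\xi|>2\lambda,\\
\|w\|_2&\lesssim\lambda^{-j}\|\nabla^jw\|_2&&\text{if } \hat w=0 \text{ for } |\xi|<\lambda,\\
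\|w_q\|_\infty&\lesssim\lambda_q^{3/2-j}\|\nabla^jw\|_2&&\text{if } q\geq0.
\end{aligned}
\end{equation}

\subsection{Definition of solutions}
A weak solution on $[0,T]$ is a distributional solution $U\in C_w([0,T];L^2)\cap L^2(0,T;H^1)$ of \eqref{HMHD} that obeys the energy inequality. In particular $\|U(t)\|_2$ is bounded. It is regular on an interval if $\|u(t)\|_{H^s}$ and $\|b(t)\|_{H^s}$ are continuous there for some $s>\frac52$.

\subsection{Auxiliary estimates}
We recall the Gagliardo-Nirenberg inequalities \cite{Nir}
\begin{equation}\label{GN}
\|\nabla w\|_\infty^2\lesssim\|w\|_\infty\|\nabla^2w\|_\infty,\qquad
\|\nabla^jw\|_{2n/j}\lesssim\|w\|_\infty^{1-j/n}\|\nabla^nw\|_2^{j/n},
\end{equation}
where $0<j<n$. By H\"older's inequality, the second one gives the product estimate
\begin{equation}\label{prod}
\|\nabla^iv\otimes\nabla^jw\|_2\lesssim\|v\|_\infty\|\nabla^{i+j}w\|_2+\|w\|_\infty\|\nabla^{i+j}v\|_2,\qquad i,j\geq0.
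\end{equation}

For the high modes we use a refined Sobolev inequality of the kind found by G\'erard, Meyer and Oru \cite{GMO}. The pointwise method of proof goes back to Hedberg \cite{Hed}.

\begin{Lemma}\label{le:high}
Let $\sigma\in\{0,1\}$, let $0<j<n$ be integers, and put $\theta=\frac{j+\sigma}{n+\sigma}$. If $w\in H^n$, $Q\geq0$, $\eps>0$ and $\|w_p\|_\infty\leq\eps\lambda_p^\sigma$ for all $p>Q$, then
\[
\|\nabla^jw_{>Q}\|_{2/\theta}\lesssim\eps^{1-\theta}\|\nabla^nw\|_2^\theta.
\]
\end{Lemma}

\begin{proof}
The function $G=\big(\sum_{p>Q}\lambda_p^{2(n-j)}|\nabla^jw_p|^2\big)^{1/2}$ satisfies $\|G\|_2\lesssim\|\nabla^nw\|_2$ by Plancherel's theorem. Summing two geometric series, which meet where $\lambda_p^{n+\sigma}=G(x)/\eps$, we get
\[
|\nabla^jw_{>Q}(x)|\lesssim\sum_{p>Q}\min\big\{\eps\lambda_p^{j+\sigma},\ \lambda_p^{j-n}G(x)\big\}\lesssim\eps^{1-\theta}G(x)^\theta.
\]
Now take the $L^{2/\theta}$ norm.
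\end{proof}

Next we recall the usual energy inequality of order $k\geq1$ for smooth solutions (cf.\ \cite{CDL}). Apply a derivative $\partial^\alpha$ of order $k$ to \eqref{HMHD} and pair the result with $\partial^\alpha U$. The pressure drops out. The four transport and stretching terms are divergences of quadratic expressions in $U$; we integrate them by parts once and use \eqref{prod}. With $J=\nabla\times b$, the Hall term gives $\int\partial^\alpha(J\times b)\cdot\partial^\alpha J\,dx$, in which the top order part $(\partial^\alpha J\times b)\cdot\partial^\alpha J$ is zero. Therefore
\begin{equation}\label{energy}
\frac12\frac{d}{dt}\|\nabla^kU\|_2^2+m\|\nabla^{k+1}U\|_2^2\lesssim\big(\|U\|_\infty\|\nabla^kU\|_2+R_k\big)\|\nabla^{k+1}U\|_2,
\end{equation}
where
\[
R_k=\sum_{j=1}^k\|\nabla^jb\otimes\nabla^{k+1-j}b\|_2.
\]
The following consequence is standard, and we include the argument for completeness.

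\begin{Lemma}\label{le:reg}
Let $U$ be a weak solution on $[0,T]$ that is regular on $[0,T)$. Then $U\in C^1((0,T);H^k)$ for every $k$. If moreover $\|\nabla^3U\|_2$ is bounded on $[T/2,T)$, then $U$ is regular on $[0,T]$.
\end{Lemma}

\begin{proof}
By \eqref{prod} we have $R_k\lesssim\|\nabla b\|_\infty\|\nabla^kb\|_2$, so \eqref{energy} yields
\begin{equation}\label{energy2}
\frac{d}{dt}\|\nabla^kU\|_2^2+m\|\nabla^{k+1}U\|_2^2\lesssim m^{-1}\|U\|_{W^{1,\infty}}^2\|\nabla^kU\|_2^2.
\end{equation}
The norm $\|U\|_{W^{1,\infty}}$ is locally bounded on $[0,T)$, because $s>\frac52$. If we know only that $U\in L^2_{loc}((0,T);H^k)$, the computation remains valid with one of the $k$ derivatives replaced by a difference quotient, and with the same right-hand side in \eqref{energy2}. It then shows that $U\in L^\infty_{loc}((0,T);H^k)\cap L^2_{loc}((0,T);H^{k+1})$. Induction on $k$ and the equations give the first claim.

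If $\|\nabla^3U\|_2$ is bounded on $[T/2,T)$, so is $\|U\|_{W^{1,\infty}}$. By \eqref{energy2} and \eqref{HMHD}, both $U$ and $U_t$ are then bounded in every $H^k$ on this interval. Thus $U(t)$ converges in every $H^k$ as $t\to T$, and the limit is $U(T)$ by weak continuity.
\end{proof}

\section{Regularity criterion}
\label{sec:reg}

\subsection{Proof of Theorem \ref{thm}}
We work on $[T/2,T)$. By Lemma \ref{le:reg} the solution is smooth there, so $Q_1$ and $Q_2$ are finite, and it is enough to bound
\[
E(t)=e+\|\nabla^3U(t)\|_2^2.
\]

\medskip
\noindent{\bf Step 1: the velocity belongs to $L^2(T/2,T;L^\infty)$.}
Let $\omega=\nabla\times u$ and $\Omega=\omega+b$. Since $(\nabla\times b)\times b=b\cdot\nabla b-\frac12\nabla|b|^2$, the Hall term equals $\nabla\times(b\cdot\nabla b)$. Adding the curl of the first equation of \eqref{HMHD} to the second therefore gives
\[
\Omega_t+u\cdot\nabla\Omega-\Omega\cdot\nabla u=\nu\Delta\omega+\mu\Delta b.
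\]
Pair this with $\Omega$ and set $y=e+\|\Omega\|_2^2$. Since $\|\nabla\omega\|_2=\|\nabla^2u\|_2$, Young's inequality applied to the cross term $(\nu+\mu)\int\nabla\omega:\nabla b\,dx$ gives
\begin{equation}\label{y}
y'+\nu\|\nabla^2u\|_2^2\lesssim\|\nabla u\|_3^3+\|b\|_3^3+\frac{(\nu+\mu)^2}{\nu}\|\nabla b\|_2^2.
\end{equation}
Here $\|b\|_3^3\leq\|b\|_2\|b\|_4^2\leq C\|b\|_{H^1}^2$. We split $u$ at $Q_1$. For the low part, \eqref{supp} and \eqref{Bern} give $\|\nabla u_{\leq Q_1}\|_\infty\lesssim(1+Q_1)f$. To the high part we apply Lemma \ref{le:high} with $(\sigma,j,n)=(1,1,2)$ and $\eps=c_0m\leq c_0\nu$. Hence
\[
\|\nabla u\|_3^3\lesssim(1+Q_1)f\|\nabla u\|_2^2+c_0\nu\|\nabla^2u\|_2^2.
\]
We have $\|\nabla u\|_2^2=\|\Omega-b\|_2^2\leq Cy$. If $Q_1\geq1$, the minimality in \eqref{lb} and \eqref{Bern} give
\[
c_0m\Lambda_1\leq\|u_{Q_1}\|_\infty\lesssim\Lambda_1^{1/2}\|\nabla u\|_2.
\]
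So in all cases $\Lambda_1\leq Cy$ and $1+Q_1\leq C\log y$. For $c_0$ below an absolute constant, \eqref{y} becomes
\[
y'+\frac\nu2\|\nabla^2u\|_2^2\leq C\big(f+\|b\|_{H^1}^2\big)\,y\log y.
\]
The factor in parentheses is integrable, so $\log\log y$ is bounded. Integrating the inequality then shows that $u\in L^2(T/2,T;H^2)$. Since $H^2\subset L^\infty$, we conclude that
\begin{equation}\label{F}
F:=1+f+\|u\|_\infty^2\in L^1(T/2,T).
\end{equation}

\medskip
\noindent{\bf Step 2: a maximum principle for the magnetic field.}
At each time write $b=\ell+h$, with $\ell=b_{\leq Q_2}$ and $h=b_{>Q_2}$. These two pieces will never be differentiated in time. From \eqref{supp} and \eqref{lb} we have
\begin{equation}\label{lh}
\sum_{q\geq-1}\lambda_q^2\|\ell_q\|_\infty\leq4\Lambda_2\|\ell\|_{B^1_{\infty,\infty}}\leq4f,\qquad
\|h\|_\infty\leq\frac{c_0m}{2^\delta-1}\leq C.
\end{equation}
In particular $\|\ell\|_\infty+\|\nabla^2\ell\|_\infty\lesssim f$. As $\|\ell\|_\infty\lesssim\|b\|_\infty$, it follows from \eqref{GN} and \eqref{lh} that
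\begin{equation}\label{low}
\|\nabla\ell\|_\infty^2+\|\nabla^2(\ell\otimes\ell)\|_\infty\lesssim f\|b\|_\infty,\qquad \|b\|_\infty\leq CF.
\end{equation}

By \eqref{lh} we can fix a constant $\kappa$ such that $\|h_q(t)\|_\infty\leq\kappa-1$ for all $q$ and $t$. Define
\[
M(t)=\max_{q\geq0}M_q(t),\qquad M_q(t)=\|b_{\leq q}(t)\|_\infty-\kappa q.
\]
The maximum exists because $M_q(t)\to-\infty$ as $q\to\infty$, and $M\geq M_0\geq0$. We claim that
\begin{equation}\label{M}
M'\leq CF\|b\|_\infty\qquad\text{almost everywhere.}
\end{equation}

The functions $M_q$ are locally Lipschitz, uniformly in $q$, so $M$ is locally Lipschitz too. At almost every time $t$, the function $M$ and all the $M_q$ are differentiable. Fix such a $t$, and an index $q$ with $M(t)=M_q(t)$. The nonnegative function $M-M_q$ vanishes at $t$, so $M'(t)=M_q'(t)$.

If $q\geq1$, the inequality $M_q(t)\geq M_{q-1}(t)$ and \eqref{lh} imply
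\[
\kappa\leq\|b_q\|_\infty\leq\|\ell_q\|_\infty+\|h_q\|_\infty\leq4f\lambda_q^{-2}+\kappa-1,
\]
that is, $\lambda_q^2\leq4f$. If $q=0$, then $\lambda_q=1$. In both cases
\begin{equation}\label{freq}
\lambda_q^2\leq4F.
\end{equation}
Now write the equation for $b$ as
\[
b_t-\mu\Delta b=N:=\nabla\times(u\times b)-\nabla\times\big(\nabla\cdot(b\otimes b)\big).
\]
The heat semigroup is a contraction on $L^\infty$, so Duhamel's formula for $b_{\leq q}$ gives $M_q'\leq\|N_{\leq q}\|_\infty$. We insert $b\otimes b=\ell\otimes\ell+\ell\otimes h+h\otimes b$, and use \eqref{Bern} on every term except the one with $\ell\otimes\ell$. This gives
\[
M_q'\lesssim\lambda_q\|u\|_\infty\|b\|_\infty+\|\nabla^2(\ell\otimes\ell)\|_\infty+\lambda_q^2\|h\|_\infty\|b\|_\infty.
\]
By \eqref{F}, \eqref{lh}, \eqref{low} and \eqref{freq}, each of the three terms is at most $CF\|b\|_\infty$. This proves \eqref{M}.

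The quantity $M$ controls $\|b\|_\infty$ up to a logarithm. Indeed, for every $q\geq0$, \eqref{Bern} gives
\[
\|b\|_\infty\leq\|b_{\leq q}\|_\infty+\|b_{>q}\|_\infty\leq M+\kappa q+C\lambda_q^{-3/2}E^{1/2}.
\]
Taking $q=\lceil\log_2E\rceil$, we obtain
\begin{equation}\label{log}
\|b\|_\infty\leq M+C\log E.
\end{equation}

\medskip
\noindent{\bf Step 3: the $H^3$ estimate.}
Let $D=\|\nabla^4U\|_2$. We substitute $b=\ell+h$ in $R_3$. For $j=1,2,3$,
\begin{align*}
\|\nabla^j\ell\otimes\nabla^{4-j}\ell\|_2&\lesssim\|\nabla\ell\|_\infty\|\nabla^3\ell\|_2,\\
\|\nabla^j\ell\otimes\nabla^{4-j}h\|_2&\lesssim\Lambda_2^{j-1}\|\nabla\ell\|_\infty\cdot\Lambda_2^{1-j}\|\nabla^3h\|_2,\\
\|\nabla^jh\otimes\nabla^{4-j}h\|_2&\leq\|\nabla^jh\|_{8/j}\|\nabla^{4-j}h\|_{8/(4-j)}\lesssim c_0mD.
\end{align*}
The first line is \eqref{prod} with $v=w=\nabla\ell$, and the second is \eqref{Bern}. The third is Lemma \ref{le:high} with $\sigma=0$, $n=4$ and $\eps=c_0m$, which applies since $\|b_p\|_\infty<c_0m$ for $p>Q_2$. Thus $R_3\lesssim\|\nabla\ell\|_\infty E^{1/2}+c_0mD$, and \eqref{energy} with $k=3$ gives
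\[
\frac12E'+mD^2\lesssim\big(\|u\|_\infty+\|b\|_\infty+\|\nabla\ell\|_\infty\big)E^{1/2}D+c_0mD^2.
\]
For $c_0$ below an absolute constant, the last term is absorbed on the left. This condition and the one in Step 1 determine $c_*$. Young's inequality and \eqref{low} now give
\begin{equation}\label{E}
(\log E)'\leq C\big(\|u\|_\infty^2+\|b\|_\infty^2+\|\nabla\ell\|_\infty^2\big)\leq CF\big(1+\|b\|_\infty\big).
\end{equation}

Finally, add \eqref{M} and \eqref{E}, and use \eqref{log} and $\log E\geq1$. The locally Lipschitz function $M+\log E$ satisfies
\[
(M+\log E)'\leq CF\,(M+\log E)\qquad\text{almost everywhere on } [T/2,T).
\]
Since $F$ is integrable and $M\geq0$, Gr\"onwall's inequality shows that $E$ is bounded on $[T/2,T)$. By Lemma \ref{le:reg}, the solution is regular on $[0,T]$. \qed

\subsection{Comparison}
The proof in \cite{Dai} is a dyadic $H^s$ energy estimate with five flux terms. The bounds for two of them are taken from \cite{CD}. The other three are decomposed by Bony's formula, then by commutators, and then according to the position of the frequencies relative to $\Lambda_1$ and $\Lambda_2$; this requires three commutator lemmas. In the proof above, Step 1 reduces the four MHD terms to the product estimate \eqref{prod}, and the Hall term needs only the single splitting $b=\ell+h$. No earlier regularity criterion is used.

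The present argument also avoids two points in the arXiv version of \cite{Dai} that we were not able to verify. The first is the last bound for the term called $A_5$ there. The weight $\lambda_q^{s-\delta}\Lambda_2^\delta\lambda_p^{-s}$, with $p\leq Q_2<q$, is treated as a uniformly summable kernel, although it has size $\Lambda_2^s$ for $p=0$ and $q=Q_2+1$. In our notation the interaction in question is $\nabla\ell\otimes\nabla^3h$. It contributes $\|\nabla\ell\|_\infty^2$ to \eqref{E}, and it is the reason for Step 2.

The second is the lower bound $\|\nabla b_{Q_2}\|_\infty\geq c_0m\Lambda_2$. It does not follow from minimality alone, because the weight $\lambda_{p-q}^\delta$ in \eqref{lb} depends on $q$. For example, if $P\geq2$, $\hat b$ is supported in $\lambda_P\leq|\xi|\leq\frac32\lambda_P$ and $\|b\|_\infty=4^{-\delta}c_0m$, then $Q_2=P-1$ and $b_{\leq Q_2}=0$. We have not used the minimality of $\Lambda_2$.

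\begin{thebibliography}{XX}

\bibitem{ADFL}
M. Acheritogaray, P. Degond, A. Frouvelle and J.-G. Liu.
\newblock {\em Kinetic formulation and global existence for the Hall-Magneto-hydrodynamics system}.
\newblock Kinet. Relat. Models, 4: 901--918, 2011.

\bibitem{BKS}
H. Bae, K. Kang and J. Shin.
\newblock {\em On the regularity of magneto-vorticity field and the global existence for the Hall magnetohydrodynamic equations}.
\newblock arXiv:2409.15847, 2024.

\bibitem{BCD}
H. Bahouri, J.-Y. Chemin and R. Danchin.
\newblock {\em Fourier analysis and nonlinear partial differential equations}.
\newblock Grundlehren der mathematischen Wissenschaften, 343. Springer, Heidelberg, 2011.

\bibitem{BKM}
J. T. Beale, T. Kato and A. Majda.
\newblock {\em Remarks on the breakdown of smooth solutions for the 3-D Euler equations}.
\newblock Comm. Math. Phys., 94: 61--66, 1984.

\bibitem{CDL}
D. Chae, P. Degond and J.-G. Liu.
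\newblock {\em Well-posedness for Hall-magnetohydrodynamics}.
\newblock Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 31: 555--565, 2014.

\bibitem{CL}
D. Chae and J. Lee.
\newblock {\em On the blow-up criterion and small data global existence for the Hall-magnetohydrodynamics}.
\newblock J. Differential Equations, 256: 3835--3858, 2014.

\bibitem{CD}
A. Cheskidov and M. Dai.
\newblock {\em Regularity criteria for the 3D Navier-Stokes and MHD equations}.
\newblock arXiv:1507.06611, 2015.

\bibitem{CS}
A. Cheskidov and R. Shvydkoy.
\newblock {\em A unified approach to regularity problems for the 3D Navier-Stokes and Euler equations: the use of Kolmogorov's dissipation range}.
\newblock J. Math. Fluid Mech., 16: 263--273, 2014.

\bibitem{Dai}
M. Dai.
\newblock {\em Regularity criterion for the 3D Hall-magneto-hydrodynamics}.
\newblock J. Differential Equations, 261: 573--591, 2016. arXiv:1507.05885.

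\bibitem{DL}
M. Dai and H. Liu.
\newblock {\em Application of harmonic analysis techniques to regularity problems of dissipative equations}.
\newblock arXiv:1809.06454, 2018.

\bibitem{DO}
M. Dai and S.-J. Oh.
\newblock {\em Beale--Kato--Majda-type continuation criteria for Hall- and electron-magnetohydrodynamics}.
\newblock arXiv:2407.04314, 2024.

\bibitem{GMO}
P. G\'erard, Y. Meyer and F. Oru.
\newblock {\em In\'egalit\'es de Sobolev pr\'ecis\'ees}.
\newblock S\'eminaire sur les \'Equations aux D\'eriv\'ees Partielles 1996--1997, Exp. IV. \'Ecole Polytechnique, Palaiseau, 1997.

\bibitem{Hed}
L. I. Hedberg.
\newblock {\em On certain convolution inequalities}.
\newblock Proc. Amer. Math. Soc., 36: 505--510, 1972.

\bibitem{Nir}
L. Nirenberg.
\newblock {\em On elliptic partial differential equations}.
\newblock Ann. Scuola Norm. Sup. Pisa (3), 13: 115--162, 1959.

\end{thebibliography}

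\end{document}
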